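# First-Order Stable Models and Extended Loops: A Proof by Counting Antecedents

Claude

*Autonomous unpublished manuscript*

## Abstract

Lee and Meng showed that a model of a first-order sentence is stable exactly when every extended loop that is true in it has external support. Their proof combines several inductions on formulas with an analysis of the strongly connected components of an infinite graph. We give a short, self-contained proof of the full theorem. It rests on one observation: a disagreement between two evaluations of a formula can be followed down to an atom, and it changes direction exactly when an antecedent is entered. Counting these changes yields the dependency that the theorem needs, and no graph theory is required. The same argument also gives the characterization of the stable models of bounded formulas by finite loops.

## 1. Introduction

The theorem on loop formulas (Lin & Zhao, 2004) reduces the stability of a model of a propositional program to the external support of its loops. Ferraris, Lee, and Lifschitz (2006) carried this result over to arbitrary propositional formulas. With infinitely many atoms, loops no longer suffice, because atoms may support one another along an infinite path (Lee, 2005). The same difficulty arises under the first-order stable model semantics (Ferraris, Lee, & Lifschitz, 2011), where the universe may be infinite.

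Lee and Meng (2008, 2011) overcame it by admitting "unbounded sets" alongside loops. The main theorem of their article (2011, Theorem 3) says that the resulting *extended loops* characterize stability for every rectified sentence, with no restriction on function constants or on interpretations. Their proof uses eight lemmas and two propositions. One part shows that a lack of external support passes from a set of atoms to any subset that does not depend on the remaining members. This takes four inductions on formulas, one of which proves two claims simultaneously. The most economical later treatment of this step that we know (Harrison & Lifschitz, 2016) has the same four inductions. Another part finds a suitable subset by translating second-order formulas into properties of a graph and collapsing its strongly connected components.

We simplify both parts. The four inductions are replaced by a single lemma about branches of a formula, whose proof is one monotonicity step. The graph argument is dropped, because the required subset is obtained by negating the definition of an extended loop. No earlier result is assumed.

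Section 2 recalls the definitions and states the theorem, and Section 3 presents the new argument. Section 4 applies it to bounded formulas. Section 5 compares it with earlier proofs. The two proofs that take more than a few lines are in Appendix A.

## 2. Review of Stable Models and Extended Loops

The notions in this section are those of Ferraris et al. (2011) and Lee and Meng (2011).

### 2.1 Review of the Operator SM

Formulas are built from atoms $p(\mathbf t)$, equalities and $\bot$ by means of $\wedge,\vee,\rightarrow,\forall,\exists$, and $\neg G$ means $G\rightarrow\bot$. The signature is arbitrary.

Let $F$ be a sentence and let $\mathbf p=(p_1,\dots,p_n)$ list its predicate constants. The letters $\mathbf u,\mathbf v$ stand for matching lists of predicate variables. Formula $\mathbf u\le\mathbf p$ says that each $u_i$ is included in $p_i$, and $\mathbf u<\mathbf p$ adds that some inclusion is proper. Formula $\mathit{Nonempty}(\mathbf u)$ is $\bigvee_i\exists\mathbf x\,u_i(\mathbf x)$. The *stable models* of $F$ are the models of

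$$\mathrm{SM}[F]\;=\;F\wedge\neg\exists\mathbf u\,(\mathbf u<\mathbf p\wedge F^*(\mathbf u)).$$

Here the operation $*$ turns $p_i(\mathbf t)$ into $u_i(\mathbf t)$, leaves equalities and $\bot$ unchanged, commutes with $\wedge,\vee,\forall,\exists$, and satisfies

$$(G\rightarrow H)^*=(G^*\rightarrow H^*)\wedge(G\rightarrow H).$$

Formula $\mathit{NSES}_F(\mathbf u)$, which says that $\mathbf u$ has no external support, is defined by the same recursion, except that $p_i(\mathbf t)$ is turned into $p_i(\mathbf t)\wedge\neg u_i(\mathbf t)$.

### 2.2 Review of Extended Loops Defined by Lee and Meng (2011)

An occurrence in a formula is *positive* if it lies in an even number of antecedents, and *strictly positive* if it lies in none. A formula is *negative* if no atom occurs in it strictly positively. A sentence is *rectified* if no two of its quantifiers bind the same variable.

Let $F$ be a rectified sentence. Its *rules* are the implications that occur in it strictly positively. In a rule $G\rightarrow H$, an atom $p_i(\mathbf t)$ *depends on* an atom $p_j(\mathbf t')$ if the former occurs strictly positively in $H$, and the latter has a positive occurrence in $G$ outside all negative subformulas of $G$. Formula $E_F(\mathbf v,\mathbf u)$ is the disjunction, over all such pairs in all rules of $F$, of

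$$\exists\mathbf z\,\big(v_i(\mathbf t)\wedge u_j(\mathbf t')\wedge\neg v_j(\mathbf t')\big),\tag{1}$$

where $\mathbf z$ lists the variables of $\mathbf t$ and $\mathbf t'$. Formula $\mathit{Loop}_F(\mathbf u)$ is

$$\mathit{Nonempty}(\mathbf u)\wedge\forall\mathbf v\,\big(\mathbf v<\mathbf u\wedge\mathit{Nonempty}(\mathbf v)\rightarrow E_F(\mathbf v,\mathbf u)\big).$$

Formula $\mathit{Ext\text{-}Loop}_F(\mathbf u)$ is the disjunction of $\mathit{Loop}_F(\mathbf u)$ and the following formula, which describes the *unbounded* sets:

$$\mathit{Nonempty}(\mathbf u)\wedge\forall\mathbf v\,\big(\mathbf v\le\mathbf u\wedge\mathit{Loop}_F(\mathbf v)\rightarrow E_F(\mathbf v,\mathbf u)\big).\tag{2}$$

**Theorem 1** *(Lee & Meng, 2011, Theorem 3) If $F$ is a rectified sentence, then these three sentences have the same models:*

*(a)* $\mathrm{SM}[F]$;

*(b)* $F\wedge\forall\mathbf u\,(\mathbf u\le\mathbf p\wedge\mathit{Nonempty}(\mathbf u)\rightarrow\neg\mathit{NSES}_F(\mathbf u))$;

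*(c)* $F\wedge\forall\mathbf u\,(\mathbf u\le\mathbf p\wedge\mathit{Ext\text{-}Loop}_F(\mathbf u)\rightarrow\neg\mathit{NSES}_F(\mathbf u))$.

## 3. Comparing Sets of Atoms along a Branch

From now on we fix a rectified sentence $F$ and an interpretation $I$, and we give each element $\xi$ of the universe a name $\xi^\diamond$. A *ground atom* is an expression $p_i(\boldsymbol\xi^\diamond)$ whose arguments are names. A variable-free atom $p_i(\mathbf t)$ *denotes* the ground atom $p_i((\mathbf t^I)^\diamond)$. Equalities and $\bot$ denote no ground atom.

A value of $\mathbf u$ amounts to a set of ground atoms, so we write such sets in place of $\mathbf u$ and $\mathbf v$. A formula *holds* if it is true in $I$. By $P$ we denote the set of ground atoms that hold.

### 3.1 The Evaluation Tree Relative to an Interpretation

The *evaluation tree* has root $F$. A node $G\wedge H$, $G\vee H$ or $G\rightarrow H$ has the children $G$ and $H$. A node $\forall xG(x)$ or $\exists xG(x)$ has a child $G(\xi^\diamond)$ for each $\xi$. The tree has finite height. Each node comes from an occurrence of a subformula in $F$, by substituting the names chosen on the way from the root.

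A *branch* is a downward path from a node to a leaf. A *turn* is a step from an implication to its antecedent. Thus the leaf of a branch occurs positively in the first node iff the number of turns is even, and strictly positively iff there are no turns.

For a set $X$ of ground atoms and a node $K$, let $N_X(K)\in\{0,1\}$ be the truth value of $\mathit{NSES}_K(X)$. The definition of $\mathit{NSES}$ then reads as follows.

- **(N1)** At a leaf, $N_X$ is 1 iff the leaf holds and does not denote a member of $X$.
- **(N2)** At $\wedge$ and $\forall$, $N_X$ is the minimum of its values at the children. At $\vee$ and $\exists$, it is the maximum.
- **(N3)** $N_X(G\rightarrow H)=1$ iff $G\rightarrow H$ holds and $N_X(G)\le N_X(H)$.

Ordinary truth values obey these clauses with $X=\emptyset$, so $N_\emptyset$ is truth in $I$.

**Lemma 1** *Let $X,X'$ be sets of ground atoms, and let $d=N_X-N_{X'}$. From any node $K$ with $d(K)\neq0$ there is a branch on which $d$ is never 0 and changes sign exactly at the turns.*

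**Proof.** As the height is finite, it is enough to make one step from a node $K$ that is not a leaf. By symmetry, let $d(K)=1$. By (N2) and (N3), the value at $K$ is a function of the values at its children, and this function is the same for $X$ and $X'$. It is nonincreasing in the antecedent, if there is one, and nondecreasing in the other children. Its value rises when $X'$ is replaced by $X$. Hence $d=-1$ at the antecedent or $d=1$ at another child, and we step to that child. □

### 3.2 From Branches to Extended Loops

Lemma 1 leads to the following proposition, which is Lemma 11 of Lee and Meng (2011) for sentences, in contrapositive form.

**Proposition 1** *If $Z\subseteq Y$, $N_Y(F)=1$ and $N_Z(F)=0$, then $E_F(Z,Y)$ holds.*

The idea is that $N_Y-N_Z$ is 1 at the root but is not 1 at any leaf. The branch must therefore turn an odd number of times, and its first turn is at the rule that supplies the dependency. The full proof is in Appendix A.1.

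**Example 1** *The following formula $F$ is taken from Fandinno and Lifschitz (2022):*

$$(p\rightarrow q)\wedge(((q\rightarrow p)\rightarrow p)\rightarrow p).$$

*For $P=Y=\{p,q\}$ and $Z=\{p\}$, Lemma 1 gives this branch.*

| Node | $N_Y$ | $N_Z$ | Reached by a turn |
|---|---|---|---|
| $F$ | 1 | 0 | |
| $((q\rightarrow p)\rightarrow p)\rightarrow p$ | 1 | 0 | no |
| $(q\rightarrow p)\rightarrow p$ | 0 | 1 | yes |
| $q\rightarrow p$ | 1 | 0 | yes |
| $q$ | 0 | 1 | yes |

*The first turn enters the antecedent of a rule with consequent $p$. Two more turns follow, so $q$ is positive in that antecedent. Here $p\in Z$ depends on $q\in Y\setminus Z$.*

**Proof of Theorem 1.** All three sentences have $F$ as a conjunctive term, so we may assume that $F$ holds.

*Between (a) and (b):* $\mathit{NSES}_F(\mathbf u)$ is $F^*(\mathbf u)$ with each $u_i(\mathbf t)$ replaced by $p_i(\mathbf t)\wedge\neg u_i(\mathbf t)$. So $\mathit{NSES}_F(Y)$ holds iff $F^*(P\setminus Y)$ holds. As $Y$ ranges over the nonempty subsets of $P$, the set $P\setminus Y$ ranges over the proper subsets of $P$.

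*From (b) to (c):* Extended loops are nonempty.

*From (c) to (b):* Suppose that (c) holds, but $N_Y(F)=1$ for some nonempty $Y\subseteq P$. By (c), $Y$ does not satisfy (2). This means that there is $Z\subseteq Y$ such that $\mathit{Loop}_F(Z)$ holds and $E_F(Z,Y)$ does not. By (c) again, $N_Z(F)=0$. This contradicts Proposition 1. □

The only property of $\mathit{Loop}_F$ used here is that it implies $\mathit{Nonempty}$. This explains why strong connectivity plays no part in the proof.

## 4. Application to Bounded Formulas

Connectivity does matter when we ask whether finite loops suffice. The *dependency graph of $F$ w.r.t. $I$* has the ground atoms as vertices. Whenever $p_i(\mathbf t)$ depends on $p_j(\mathbf t')$ in a rule of $F$, and $\theta$ replaces their variables by names, there is an edge from the atom denoted by $p_i(\mathbf t)\theta$ to the atom denoted by $p_j(\mathbf t')\theta$. By (1), $E_F(Z,Y)$ says that some edge leads from $Z$ to $Y\setminus Z$.

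A *loop of $F$ w.r.t. $I$* is a nonempty set of vertices inducing a strongly connected subgraph. Sentence $F$ is *bounded w.r.t. $I$* if no path inside $P$ visits infinitely many vertices, where paths may repeat vertices.

For a finite set $Y$ of ground atoms, the *loop formula* $\mathit{LF}_F(Y)$ is $\bigwedge Y\rightarrow\neg\mathit{NES}_F(Y)$. Here $\mathit{NES}_F(Y)$ is $\mathit{NSES}_F(\mathbf u)$ with each $\neg u_i(\mathbf t)$ written out as $\bigwedge_{p_i(\mathbf t')\in Y}\mathbf t\ne\mathbf t'$. Thus $\mathit{LF}_F(Y)$ fails iff $Y\subseteq P$ and $N_Y(F)=1$.

Appendix A.2 derives the next theorem from Theorem 1 and Proposition 1.

**Theorem 2** *(Lee & Meng, 2011, Theorem 2) Suppose that a rectified sentence $F$ is bounded w.r.t. a model $I$ of $F$. Then these conditions are equivalent:*

*(a) $I\models\mathrm{SM}[F]$;*

*(b) $I\models\mathit{LF}_F(Y)$ for all nonempty finite sets $Y$ of ground atoms;*

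*(c) $I\models\mathit{LF}_F(Y)$ for all finite loops $Y$ of $F$ w.r.t. $I$.*

## 5. Related Work

Theorem 1 first appeared as Proposition 3′ of Lee and Meng (2008), and generalizes Theorem 2 of Ferraris et al. (2006). From Lee and Meng (2011) we keep the complementation argument for (a) and (b), and the plan of passing to a subset by means of Proposition 1. Lemma 2 below restates their Lemmas 8 and 9. Our contribution is the derivation of these facts from Lemma 1, together with the removal of the graph argument.

The closest later work concerns splitting. Harrison and Lifschitz (2016) prove the counterpart of Proposition 1 for infinitary formulas, following Ferraris, Lee, Lifschitz, and Palla (2009). The table compares the three arguments.

| Step | Lee and Meng (2011) | Harrison and Lifschitz (2016) | This paper |
|---|---|---|---|
| Tracking polarity | Lemma 10 (simultaneous induction) | Lemma 3 (simultaneous induction) | Lemma 1 (one step, repeated) |
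| Comparing with truth in $I$ | Lemmas 8, 9 (two inductions) | Lemmas 1, 2 (two inductions) | Lemma 1 for $X$ and $\emptyset$ |
| Passing to a subset | Lemma 11 (induction) | Lemma 4 (induction) | Lemma 1 for $Y$ and $Z$ |
| Finding an extended loop | Lemmas 6, 7, 12 and Propositions 3, 4 | not considered | negation of (2) |

The earlier inductions carry hypotheses about sets of atoms of each polarity, or about edges, through every connective. Lemma 1 has no such hypotheses. Dependencies are read off once, after the branch has been found.

Fandinno and Lifschitz (2022) avoid the simultaneous induction in their results on supported and pointwise stable models, by using only strictly positive occurrences in antecedents. As they show with the formula in Example 1, the theorem on loops fails for that smaller graph. Higuera Ruiz (2026) reports a machine-checked proof of the Lin–Zhao theorem, which concerns propositional programs.

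The ingredients of Lemma 1 are familiar. The evaluation tree is essentially the parse tree of the grounding defined by Truszczynski (2012). The function $N_X$ is satisfaction in the logic of here-and-there (Pearce & Valverde, 2005), with worlds $P\setminus X$ and $P$. The lemma itself is a pathwise form of the classical fact that a formula is monotone in its positive occurrences and antitone in the others. Its changes of sign resemble the exchange of roles in semantic games (Hintikka, 1973). The use of reachable sets in Appendix A.2 is standard; compare Lemma 5 of Harrison and Lifschitz.

## 6. Conclusion

The characterization of first-order stable models by extended loops follows from tracing a disagreement between two evaluations down to a leaf. The argument also accounts for each clause in the definition of dependency. The rule is strictly positive because it is the site of the first turn. The atom in its antecedent is positive because an even number of turns remain, and the atom in its consequent is reached without turns. Negative subformulas can be ignored because no two evaluations disagree on them.

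## Appendix A. Proofs

We keep the conventions of Section 3. Section A.1 relies only on Lemma 1, and completes the proof of Theorem 1.

### A.1 Proof of Proposition 1

**Lemma 2** *Let $X$ be a set of ground atoms and $K$ a node.*

*(a) $N_X(K)\le N_\emptyset(K)$.*

*(b) If $N_X(K)\ne N_\emptyset(K)$, then some branch without turns leads from $K$ to a leaf denoting a member of $X$. In particular, $K$ is not negative.*

**Proof.** Let $d=N_X-N_\emptyset$. We may assume that $d(K)\neq0$, and we take the branch from $K$ given by Lemma 1.

(a) No turn precedes the first node on the branch that is a leaf or an implication. At that node $d\le0$, by (N1) or (N3). Hence $d(K)\le0$.

(b) Since (a) applies to all nodes, $d$ cannot change sign, so the branch has no turns. At its leaf $d\neq0$, so by (N1) the leaf denotes a member of $X$. □

**Proposition 1** *If $Z\subseteq Y$, $N_Y(F)=1$ and $N_Z(F)=0$, then $E_F(Z,Y)$ holds.*

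**Proof.** Take the branch from $F$ that Lemma 1 gives for $d=N_Y-N_Z$. By (N1) and $Z\subseteq Y$, its leaf $B$ denotes a member of $Y\setminus Z$, and $d(B)=-1$. Since $d(F)=1$, the number of turns is odd. Let the first turn go from $G\rightarrow H$ to $G$. Then the node $G\rightarrow H$ comes from a rule of $F$, and $d(G\rightarrow H)=1$.

*The antecedent.* An even number of turns remain, so $B$ is positive in $G$. At each node of the branch $N_Y$ and $N_Z$ differ, so one of them differs from $N_\emptyset$. By Lemma 2(b), none of these nodes is negative. Thus this occurrence of $B$ lies in no negative subformula of $G$.

*The consequent.* At $G\rightarrow H$ we have $N_Z=0$ and $N_Y=1$, and hence $N_\emptyset=1$ by Lemma 2(a). By Lemma 2(b), a branch without turns leads from $G\rightarrow H$ to a leaf $A$ that denotes a member of $Z$. This branch passes through $H$, so $A$ is strictly positive in $H$.

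Let $A$ and $B$ come from occurrences of $p_i(\mathbf t)$ and $p_j(\mathbf t')$ in $F$. We have shown that $p_i(\mathbf t)$ depends on $p_j(\mathbf t')$ in a rule of $F$. Since $F$ is a rectified sentence, a variable common to $\mathbf t$ and $\mathbf t'$ is bound by a single quantifier, whose scope contains both occurrences and hence the whole rule. Its name was therefore chosen above the node $G\rightarrow H$, and is the same for $A$ and $B$. So one assignment to $\mathbf z$ turns $p_i(\mathbf t)$ into $A$ and $p_j(\mathbf t')$ into $B$. This assignment witnesses (1) for $\mathbf v=Z$ and $\mathbf u=Y$. □

### A.2 Proof of Theorem 2

Condition (a) implies (b) by Theorem 1, and (b) clearly implies (c).

*From (c) to (a):* Suppose that $I$ is not stable. By Theorem 1, $N_Y(F)=1$ for some nonempty $Y\subseteq P$. For $A\in Y$, let $R(A)$ be the set of atoms reachable from $A$ by paths inside $Y$, including $A$ itself.

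Some $R(A)$ is finite. Otherwise every finite path inside $Y$ could be prolonged inside $Y$ to a vertex not yet visited, and doing this repeatedly would contradict boundedness.

Choose $Z=R(A)$ of least size. No edge leads from $Z$ to $Y\setminus Z$, so $N_Z(F)=1$ by Proposition 1. For each $B\in Z$ we have $R(B)\subseteq Z$, and hence $R(B)=Z$ by minimality. So $Z$ is a finite loop of $F$ w.r.t. $I$. As $Z\subseteq P$, its loop formula fails, contrary to (c). □
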